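# Excitation spectrum of ferromagnetic one-dimensional Bose mixtures in the many-body limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two ideal Bose gases that cannot pass through one another separate in a one-dimensional harmonic trap, and few-body calculations show that their levels are not spaced by whole trap quanta. Here we determine the entire low-lying spectrum in the limit of many particles, at infinite inter-species repulsion and any fixed population ratio. We prove that every level of fixed index belongs to a doublet of perfectly ferromagnetic states, and that the excitation energies converge to those of independent oscillators. The oscillator frequencies follow from one transcendental equation. For a balanced mixture they are one trap quantum, the even multiples of it, and an infinite sequence of non-integer multiples that begins near 3.36. Fractional level spacings therefore survive in the many-body limit. No mean-field or Bogoliubov approximation is made.

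## I. Introduction

Much of what is known about strongly interacting particles in one dimension rests on the Bethe ansatz and on Girardeau's mapping of hard-core bosons to free fermions [1,2]. The mapping extends to trapped mixtures in which all interactions are strong, and it then gives access to energies and spectral functions [3–5]. It fails when atoms of different kinds repel strongly while atoms of the same kind do not interact.

This regime was first explored with few-body numerics [6,7]. Dehkharghani *et al.* [8] found that its ground state is a spatially separated, or ferromagnetic, doublet with a fractional energy. They solved the four-body problem semi-analytically, computed ground states for up to ten particles, and proposed that a large balanced system consists of two condensates with a common node. The four-body spectrum was later mapped out for general couplings [9], and the field is reviewed in Ref. [10]. To our knowledge, the limit of the excitation spectrum for large particle numbers has not been determined.

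Existing many-body methods do not provide it. Interfaces between condensates and their modes have been studied within Gross–Pitaevskii theory [11–13], which does not control the hard-core correlations at the wall. Rigorous Bogoliubov theory [14], including its extension to mixtures [15], concerns interactions that become weak or dilute as the particle number grows. In the present problem the coupling is infinite for every particle number.

Here we obtain every low-lying excitation energy, with its multiplicity, in the many-body limit. We also obtain the wave functions relative to the ground state, and we show that all other spatial orderings move to infinite excitation energy. The proofs are given in the appendices.

## II. Energetics and collective modes

We consider $N_A$ bosons at positions $x_i$ and $N_B$ bosons at positions $y_j$, all of equal mass, with $N=N_A+N_B$. In oscillator units,

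$$H=\sum_i h(x_i)+\sum_j h(y_j)+g\sum_{i,j}\delta(x_i-y_j),\qquad h=\tfrac12(-\partial_x^2+x^2).\tag{1}$$

We set $1/g=0$, so that wave functions vanish whenever $x_i=y_j$. Each left-to-right ordering of the species is then an invariant sector. We call the two orderings $A\ldots AB\ldots B$ and $B\ldots BA\ldots A$ ferromagnetic. The many-body limit is $N\to\infty$ with $N_\sigma/N\to\alpha_\sigma>0$ for $\sigma=A,B$.

The answer is expressed through one-body quantities. Let $e(s)$ be the lowest eigenvalue of $h$ on $(-\infty,s)$ with a hard wall at $s$. The function $\alpha_Ae(s)+\alpha_Be(-s)$ has a unique minimum, at $s=a$. We call $x<a$ side $A$ and $x>a$ side $B$.

With a hard wall at $a$, side $\sigma$ has normalized eigenfunctions $\varphi_{\sigma j}$ and energies $e_\sigma+\Delta_{\sigma j}$, where $j\ge0$ and $\Delta_{\sigma0}=0$. We write $\varphi_\sigma=\varphi_{\sigma0}$. The minimum condition says that the pressures on the wall balance:

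$$\alpha_A\varphi_A'(a)^2=\alpha_B\varphi_B'(a)^2=:p.\tag{2}$$

Let $u_\sigma$ be the solution of $hu=\eta u$ that decays at infinity on side $\sigma$. Define $m_A(\eta)=u_A'(a)/u_A(a)$ and $m_B(\eta)=-u_B'(a)/u_B(a)$, and put

$$M(\omega)=\sum_{\sigma=A,B}\big[m_\sigma(e_\sigma+\omega)+m_\sigma(e_\sigma-\omega)\big].\tag{3}$$

The *frequencies* $\omega_1<\omega_2<\ldots$ are the positive zeros of $M$, together with any positive number that occurs both among the $\Delta_{Aj}$ and among the $\Delta_{Bj}$.

**Theorem.** *Let $E_0\le E_1\le\ldots$ be the bosonic eigenvalues of $H$ at $1/g=0$, with all orderings included. Let $0=\lambda_0<\lambda_1\le\ldots$ list, with multiplicity, the finite sums $\sum_kn_k\omega_k$ with integers $n_k\ge0$. Fix $j$. For all large $N$ we have $E_{2j}=E_{2j+1}$, and the corresponding eigenstates vanish outside the two ferromagnetic orderings. Moreover,*

$$\lim_{N\to\infty}(E_{2j}-E_0)=\lambda_j.\tag{4}$$

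The proof also identifies the wave functions. Within one ferromagnetic ordering, with ground state $\Psi$, the excited levels are asymptotically spanned by the functions

$$\Psi\prod_kH_{n_k}\big(\sqrt{2\omega_k}\,S_k\big).$$

Here $H_n$ is the Hermite polynomial for unit variance, and $S_k$ is a one-body density fluctuation defined in Appendix D.

The main difficulty is that our estimate of $E_0$ has an error of order $N^{2/3}$, far larger than the spacings in Eq. (4). We therefore work with the equation of motion of the density in the exact ground state. Away from the wall this equation becomes linear, because only a bounded number of particles are excited there. At the wall no approximation is needed: the exact center-of-mass and breathing modes supply the two matching conditions.

### A. Balanced systems

For $\alpha_A=\alpha_B$ we have $a=0$, $e_\sigma=3/2$ and $\Delta_{\sigma j}=2j$. The functions $u_\sigma$ are parabolic cylinder functions, which gives

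$$m_\sigma(\eta)=\frac{2\,\Gamma(\frac34-\frac\eta2)}{\Gamma(\frac14-\frac\eta2)}.$$

The frequencies are $1$, the common poles $2,4,6,\ldots$, and one zero $\nu_k$ of $M$ between $2k$ and $2k+2$ for each $k\ge1$ (see Sec. II B). By the reflection formula for $\Gamma$, these zeros solve

$$\tan\frac{\pi\nu}{2}=-\frac{\Gamma\!\left(\frac{\nu-1}2\right)\Gamma\!\left(\frac{\nu+3}2\right)}{\Gamma\!\left(\frac\nu2\right)\Gamma\!\left(\frac\nu2+1\right)}.\tag{5}$$

The right side is finite and negative for $\nu>1$. Hence $2k+1<\nu_k<2k+2$, and no $\nu_k$ is an integer. By Stirling's formula the right side is $-1-3/(2\nu)+O(\nu^{-2})$, so

$$\nu_k=2k+\frac32-\frac{3}{4\pi k}+O(k^{-2}).\tag{6}$$

The lowest root is $\nu_1\approx3.36$. The limiting excitation energies of the doublets thus begin with

$$0,\ 1,\ 2,\ 2,\ 3,\ 3,\ \nu_1,\ 4,\ 4,\ 4,\ 4,\ \nu_1+1,\ \ldots$$

The wall is at rest in the even-integer modes and moves in the fractional ones.

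For comparison, the two lowest angular excitations tabulated for $N_A=N_B=2$ in Ref. [8] lie $3.19$ and $3.71$ above the ground state. In the many-body limit, the two lowest excitations without center-of-mass or breathing quanta lie at $\nu_1$ and $4$.

### B. Imbalanced systems

For any population ratio, the partial-fraction expansion of the Weyl functions $m_\sigma$ [16] gives

$$M(\omega)=M(0)+\sum_{\sigma}\sum_{j\ge1}\varphi_{\sigma j}'(a)^2\left[\frac{\Delta_{\sigma j}}{\omega^2-\Delta_{\sigma j}^2}+\frac1{\Delta_{\sigma j}}\right].\tag{7}$$

The $j=0$ poles cancel. As a function of $\omega^2$, $M$ decreases strictly between its poles and has no non-real zeros.

We show in Appendix C that $M(1)=0$, and in Appendix A that every $\Delta_{\sigma j}$ with $j\geq 1$ is at least $1$. The frequencies are therefore $\omega_1=1$, exactly one number between any two consecutive distinct poles, and the poles common to both sides. They interlace the excitation energies of the two gases behind a fixed wall. The breathing frequency $2$ is always among them.

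## III. Discussion

We have shown that the low-energy physics of the impenetrable mixture becomes that of free bosonic modes built on a ferromagnetic doublet. A static node between two condensates describes the density, but it does not give the spectrum. In the balanced case it would predict two modes at each even integer. Once the wall is allowed to move, one mode of each pair is lowered, first to $1$ and then to $\nu_1,\nu_2,\ldots$.

Each frequency belongs to a density oscillation, so the fractional ones are in principle accessible by modulating an external potential. In the ground state the mode amplitudes $S_k$ become independent Gaussian variables with variances $1/(2\omega_k)$.

The theorem takes $1/g=0$ before $N\to\infty$, and it gives no rate of convergence. It does not cover a single impurity, for which $\alpha_A=0$, or nonzero intra-species interactions.

## Appendix A: Ground state and condensation

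In Appendices A–D we work on the convex cone $\mathcal C=\{x_i<y_j\text{ for all }i,j\}$, with coordinates $z=(x,y)$. Its ground state is $\Psi>0$, with energy $E=E(N_A,N_B)$. Wave functions are real and extended by zero. Constants $c,C$ do not depend on $N$.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for wave functions. The mean $\langle F\rangle$ and the norms $\|F\|_p$ refer to the probability measure $\Psi^2dz$. The operator $L=\Psi^{-1}(H-E)\Psi$ has the form

$$\mathcal D(F,G)=\tfrac12\langle\nabla F\cdot\nabla G\rangle,\qquad \mathcal D(F)=\mathcal D(F,F).$$

By Hardy's inequality, its form domain is the full Sobolev space $H^1(\Psi^2dz)$. We let $\Pi_\Lambda$ be the spectral projection of $L$ onto $[0,\Lambda]$, on functions symmetric within each species.

**Functional inequalities.** Since $\mathcal C$ is convex, $e^{|z|^2/2}\Psi$ is log-concave [17]. Thus the Hessian of $-\ln\Psi$ is at least the identity. For such measures the following hold in every dimension [18,19]:

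$$\operatorname{Var}F\le\mathcal D(F),\qquad \|F-\langle F\rangle\|_p\le C_p\|\nabla F\|_p\quad(2\le p<\infty),\tag{A1}$$

$$\langle F^2\ln F^2\rangle-\langle F^2\rangle\ln\langle F^2\rangle\le\|\nabla F\|_2^2,\tag{A2}$$

$$\tfrac14\|\nabla^2F\|_2^2+\tfrac12\|\nabla F\|_2^2\le\|LF\|_2^2.\tag{A3}$$

The last is Bochner's inequality, with the Hilbert–Schmidt norm on the Hessian.

Equation (A1) says that the spectral gap is at least $1$. The same is true for one particle on a half-line. Equation (A2) implies Gaussian concentration of Lipschitz functions. It also implies hypercontractivity, so that $\|G\|_p\le C_{p,\Lambda}\|G\|_2$ on the range of $\Pi_\Lambda$.

**One particle.** Let $\phi_s$ be the ground state on $(-\infty,s)$. A shift of the coordinate shows that $\phi_s$ is locally Lipschitz in $s$ as an element of $L^2$. Perturbation theory in the shifted coordinate gives

$$e'(s)=\int x\phi_s^2=-\tfrac12\phi_s'(s)^2,\qquad e''(s)=1-2\sum_{j\ge1}\frac{|x_{0j}|^2}{\Delta_j}.$$

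The sum rule $2\sum_j\Delta_j|x_{0j}|^2=1$ and the bound $\Delta_j\ge1$ give $e''\ge0$. Equality would force $-\phi_s'=(x-\text{const})\phi_s$, which fails at the wall. Hence $e''>0$. Also $e(s)\to\infty$ as $s\to-\infty$.

It follows that $N_Ae(s)+N_Be(-s)$ has a unique nondegenerate minimum $E_{\rm mf}$, at a point $a_N\to a$.

**Paths.** Fix an ordering $w$ and assign the particle labels to its blocks. Let $P_t(w)$ be the probability that $N$ independent stationary Ornstein–Uhlenbeck paths respect $w$ up to time $t$. By the Feynman–Kac formula, the lowest energy of this ordering is $N/2-\lim_{t\to\infty}t^{-1}\ln P_t(w)$.

Given the $B$ paths, the $A$ paths are independent. Therefore

$$P_t(w)=\mathbb E_B\prod_\gamma\pi_\gamma^{\,n_\gamma}.\tag{A4}$$

Here $\gamma$ labels the gaps between and beside the $B$ blocks, and $n_\gamma$ is the number of $A$ particles in gap $\gamma$. The factor $\pi_\gamma$ is the conditional probability that one $A$ path stays in that gap.

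For $\mathcal C$, Eq. (A4) reads $\mathbb E_B\pi^{N_A}$, which is log-convex in $N_A$. Thus $E$ is concave in $N_A$.

**Lemma 1.** *Let $Q_i^{s}=1-|\phi_s\rangle\langle\phi_s|$ act on $x_i$, and let $\mu=E(N_A,N_B)-E(N_A-1,N_B)$. Then $E\le E_{\rm mf}$ and, on $\mathcal C$,*

$$H\ge E_{\rm mf}-CN^{2/3}+c\sum_{i=1}^{N_A}Q_i^{a_N},\qquad \mu=e(a_N)+O(N^{-1/6}).\tag{A5}$$

*The corresponding statements hold for species $B$.*

*Proof.* A product of half-line orbitals gives the upper bound.

Put $Y=\min_jy_j$ and $\delta=N^{-1/3}$. Use a quadratic partition of unity in $Y$, with supports of the form $[s-\delta,s]$. Since $|\nabla Y|=1$, the IMS localization formula costs at most $C\delta^{-2}$.

On one such support, all $x_i<s$ and all $y_j\ge s-\delta$. The energy there is at least

$$N_Ae(s)+N_Be(\delta-s)+\sum_iQ_i^s\ \ge\ E_{\rm mf}-CN\delta+cN\min(1,|s-a_N|^2)+\sum_iQ_i^s.$$

For bounded $s$ this follows from nondegeneracy of the minimum. For large $|s|$, one of the first two terms alone exceeds $E_{\rm mf}+N$.

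Now $Q_i^{a_N}\le2Q_i^s+C\min(1,|s-a_N|^2)$, and $Q_i^{a_N}$ commutes with the partition. Summing over the partition proves the operator bound.

By concavity, $\mu$ lies between the forward and backward difference quotients of $E$ over $k$ particles. Since $\partial E_{\rm mf}/\partial N_A=e(a_N)$, both quotients equal $e(a_N)+O(k/N+N^{2/3}/k)$. Take $k\sim N^{5/6}$. ∎

We use three consequences of Lemma 1.

First, consider symmetric states of energy $E+o(N)$. Their two-particle densities within each species converge in $L^1$ to products. Hence the empirical distribution of species $\sigma$ converges in probability to $\varphi_\sigma^2$. Put $\rho=\alpha_A\varphi_A^2+\alpha_B\varphi_B^2$. In the ground state, $\langle|z|^2\rangle\le CN$ and Eq. (A1) bound all moments of each $z_i$. So, for piecewise continuous $f$ of polynomial growth,

$$N^{-1}\sum_if(z_i)\to\int f\rho\quad\text{in every }L^p,\ p<\infty.\tag{A6}$$

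Second, choose $s_N$ with $e(s_N)=\mu$, so that $s_N=a_N+O(N^{-1/6})$. Put

$$\chi=\phi_{s_N},\qquad P=|\chi\rangle\langle\chi|,\qquad Q=1-P.$$

Let $\mathcal L$ be the Hamiltonian on the cone $\mathcal C'$ without particle $x_1$, minus its ground-state energy. Then

$$\|Q_1\Psi\|^2\le CN^{-1/3},\qquad \sum_{i=2}^{N_A}Q_i\le C(\mathcal L+N^{2/3}).\tag{A7}$$

Third, for every fixed $x_0<a$,

$$\int_{Y<x_0}\big(\Psi^2+|\nabla\Psi|^2\big)\le Ce^{-cN}.\tag{A8}$$

To see this, take a Lipschitz bump $f\ge0$ supported in $(x_0,a)$. The sum $\sum_if(x_i)$ has mean at least $cN$ and Lipschitz constant $C\sqrt N$, and it vanishes when $Y<x_0$. Gaussian concentration gives the bound on $\Psi^2$.

For the gradient, test the Schrödinger equation with $\vartheta(Y)^2\Psi$, where $\vartheta$ is a cutoff supported in a slightly larger region of the same type. The mirror image of Eq. (A8) holds for the $A$ particles.

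## Appendix B: Excitations away from the wall

We first use the deformations familiar from sum-rule treatments of collective modes [20]. Let $q$ be the quadratic form of $H-E$. Define

$$D_v=\sum_{i=1}^N\big[v(z_i)\partial_i+\tfrac12v'(z_i)\big],$$

where the sum runs over both species.

**Lemma 2.** *For $v\in C_c^\infty(\mathbb R)$, the function $D_v\Psi$ lies in the form domain, is orthogonal to $\Psi$, and satisfies $\|D_v\Psi\|^2\le q(D_v\Psi)\le C_vN$. For every $\psi$ in the form domain,*

$$q(\psi,D_v\Psi)=\sum_i\int\Big[v'(z_i)\,\partial_i\psi\,\partial_i\Psi+\tfrac14v''(z_i)\,\partial_i(\psi\Psi)-z_iv(z_i)\,\psi\Psi\Big].\tag{B1}$$

*Proof.* The operator $D_v$ is antisymmetric and generates a unitary group $U_s$, which moves all particles by the flow of $v$. This flow preserves their order, so $U_s$ preserves the form domain.

After a change of variables, $q(U_s\psi,U_s\Psi)$ is a sum of one-body integrals whose coefficients have bounded derivatives in $s$. Its derivative at $s=0$ is the right side of Eq. (B1).

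The function $q(U_s\Psi)$ has its minimum, zero, at $s=0$, and its second derivative is $O(N)$. Thus

$$q\big((U_s-1)\Psi\big)=q(U_s\Psi)\le CNs^2.$$

It follows that $(U_s-1)\Psi/s$ converges weakly to $D_v\Psi$ in the form domain, with the stated bound. The norm bound follows from the gap.

Finally, divide the identity $q(U_s\psi,U_s\Psi)=q(U_s\psi,(U_s-1)\Psi)$ by $s$ and let $s\to0$. This gives Eq. (B1). ∎

The next estimate is the central one. Put $b=\chi'/\chi$ and $r_i=\partial_{x_i}\ln\Psi-b(x_i)$.

**Lemma 3.** *For every compact interval $I\subset(-\infty,a)$,*

$$\sum_{i=1}^{N_A}\big\langle 1_I(x_i)\,r_i^2\big\rangle\le C_I.\tag{B2}$$

*The corresponding bound holds for species $B$.*

*Proof. Step 1: removing one particle.* Fix $x_0<a$ to the right of $I$. Let $\zeta=\prod_j\zeta_0(y_j)$, where the smooth function $\zeta_0$ vanishes below $x_0$ and equals one beyond some point of $(x_0,a)$.

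On the product domain $(-\infty,x_0)\times\mathcal C'$, Eq. (A8) gives

$$\big(h(x_1)-\mu+\mathcal L\big)\zeta\Psi=-\nabla\zeta\cdot\nabla\Psi-\tfrac12(\Delta\zeta)\Psi=O(e^{-cN})$$

in $L^2$. With a Dirichlet condition at $x_0$, the operator on the left is at least $e(x_0)-\mu\ge c$. Subtract from $\zeta\Psi$ its inverse applied to the right side. This produces an exact solution $\Xi$ of the homogeneous equation, with the same symmetries.

On this domain $\Xi$ differs from $\Psi$ by $O(e^{-cN})$ in $H^1$. We omit such errors for the rest of the proof.

Expand in the symmetric eigenfunctions $\Phi_j$ of $\mathcal L$:

$$\Xi=\chi(x_1)\sum_jc_j(x_1)\Phi_j.$$

The eigenvalues are $\varepsilon_0=0$ and $\varepsilon_j\ge1$ for $j\ge1$.

Each $\chi c_j$ is a decaying solution of $hu=(\mu-\varepsilon_j)u$. Unless it vanishes identically, it has no zero below $x_0$, because $\mu-\varepsilon_j<e(x_0)$. We may therefore choose signs so that $c_j\ge0$.

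The Wronskian $p_j=\chi^2c_j'$ vanishes at $-\infty$ and satisfies $p_j'=2\varepsilon_j\chi^2c_j$. Hence $p_0=0$, and all $c_j$ and $p_j$ are nonnegative and nondecreasing.

For $x<x'<t'$ we have

$$c_j(x')\ge p_j(x)\int_x^{x'}\chi^{-2},\qquad p_j(t')\ge2\varepsilon_jc_j(x')\int_{x'}^{t'}\chi^2.$$

Consequently, for $x$ in a compact set to the left of $t'$,

$$\varepsilon_jc_j(x)+\varepsilon_jp_j(x)\le Cp_j(t').\tag{B3}$$

Define the nondecreasing function $d(x)=\sum_jp_j(x)^2$. Since $(\partial_1-b)\Xi=\chi^{-1}\sum_jp_j\Phi_j$, it suffices to prove $d(t)\le C_t/N$ for each $t<x_0$.

*Step 2: one-body estimates.* Fix $t<t'<x_0$. Take $v\ge0$ in $C_c^\infty(t,t')$ with $\int v=1$, and let $T=v(\partial-b)$. Then $T\chi=0$, and

$$P_1T_1\Xi=\chi(x_1)\sum_j\Big(\int vp_j\Big)\Phi_j.$$

Monotonicity and Eq. (B3) give

$$\begin{gathered}d(t)\le\|P_1T_1\Xi\|^2,\\ \|T_1\Xi\|^2+(T_1\Xi,\mathcal LT_1\Xi)+|(\Xi,T_1\Xi)|\le Cd(t').\end{gathered}\tag{B4}$$

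The operator $PT=PTQ$ is bounded. Equations (A7) and (B4) therefore give the starting bound $d(t)\le C_tN^{-1/3}$ for every $t<x_0$.

Apply the second part of Eq. (A7) to $T_1\Xi$, which is symmetric in $x_2,\ldots,x_{N_A}$. This yields

$$\|Q_2T_1\Xi\|^2\le CN^{-1/3}d(t').$$

*Step 3: a closed inequality.* Insert $1=P_1P_2+Q_1+P_1Q_2$ into $(T_1\Psi,T_2\Psi)$. Exchange symmetry gives $P_1P_2T_2\Psi=P_1P_2T_1\Psi$ and $\|Q_1T_2\Psi\|=\|Q_2T_1\Psi\|$. Hence

$$\|P_1T_1\Psi\|^2\le(T_1\Psi,T_2\Psi)+3\|T_1\Psi\|\,\|Q_2T_1\Psi\|.$$

By Eq. (A8), the $B$ particles contribute negligibly to $D_v\Psi$. Thus

$$\sum_{i\le N_A}T_i\Psi=D_v\Psi-\sum_{i\le N_A}\big(\tfrac12v'+vb\big)(x_i)\,\Psi.$$

By Lemma 2 and Eq. (A1), the component of this vector orthogonal to $\Psi$ has squared norm at most $CN$. Its component along $\Psi$ is $N_A(\Psi,T_1\Psi)$. Expanding its squared norm gives

$$N_A(N_A-1)(T_1\Psi,T_2\Psi)\le CN+CN^2d(t')^2.$$

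Combining these bounds, and using $d(t')\le CN^{-1/3}$ in the quadratic term, we obtain

$$d(t)\le C\big[N^{-1}+N^{-1/6}d(t')\big].$$

Apply this four times along a chain of points between $t$ and $x_0$. The starting bound $N^{-1/3}$ improves to $N^{-1}$. ∎

## Appendix C: Equation of motion and frequencies

On each side of $a$, write $\varphi$ and $e$ for $\varphi_\sigma$ and $e_\sigma$, and put $\beta=\varphi'/\varphi$. Define

$$\ell=\varphi^{-1}(h-e)\varphi=-\tfrac12\partial^2-\beta\partial,\qquad \tilde\ell=\ell-\beta'.$$

Then $\tilde\ell f'=(\ell f)'$. Using $\beta'+\beta^2=x^2-2e$, we find for $v=f'$

$$\ell^2f=\tfrac14v'''+(\beta v')'+\beta^2v'+xv.\tag{C1}$$

Let $K=\tilde\ell^{\,2}$ act in $L^2(\rho\,dx)$ on the domain

$$\mathcal V=C_c^\infty(\mathbb R\setminus\{a\})+\operatorname{span}\{1,x\}.$$

Equation (C1) gives $K1=1$ and $Kx=4x$, so $K$ maps $\mathcal V$ into itself. It is symmetric: this follows from integration by parts and from $\int x\rho=0$, which is equivalent to Eq. (2).

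For $v=f'\in\mathcal V$, define the density fluctuation

$$S_v=N^{-1/2}\sum_i\big[f(z_i)-\langle f(z_i)\rangle\big].$$

A direct calculation gives $LS_v=-N^{-1/2}D_v\Psi/\Psi$.

Separation of the center of mass and the hyperradius shows that $e^{|z|^2/2}\Psi$ is translation invariant and homogeneous. The fluctuations for $v=1$ and $v=x$ are therefore exact eigenfunctions of $L$, with eigenvalues $1$ and $2$. These are the center-of-mass and breathing modes [21].

Together with Lemma 2 and Eqs. (A1) and (A6), this gives for all $v\in\mathcal V$

$$\|L^{3/2}S_v\|_2\le C_v,\qquad \|S_v\|_2^2\le\mathcal D(S_v)\to\tfrac12\|v\|_\rho^2.\tag{C2}$$

**Lemma 4.** *For $v\in\mathcal V$ and $\omega\ge0$,*

$$\limsup_{N\to\infty}\|(L-\omega)S_v\|_2\le2^{-1/2}\|(K-\omega^2)v\|_\rho.\tag{C3}$$

*Proof.* We first show that, for every $\Lambda$,

$$\|\Pi_\Lambda(L^2S_v-S_{Kv})\|_2\to0.\tag{C4}$$

For $v=1$ and $v=x$ this is exact. By linearity and symmetry, it remains to treat $v\in C_c^\infty(-\infty,a)$.

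Put $\psi=G\Psi$ in Eq. (B1), where $G$ is bounded and has finite energy. The terms from $B$ particles are exponentially small by Eq. (A8). For an $A$ particle we use the identity

$$\partial_i(G\Psi)\,\partial_i\Psi=b\,\partial_i(G\Psi^2)-b^2G\Psi^2+(Gr_i^2+r_i\partial_iG)\Psi^2.$$

Integration by parts then gives, up to exponentially small terms,

$$\mathcal D(G,LS_v)=N^{-1/2}\sum_i\langle G\,f_N(x_i)\rangle-N^{-1/2}\sum_i\big\langle v'(x_i)(Gr_i^2+r_i\partial_iG)\big\rangle.$$

Here $f_N$ is the right side of Eq. (C1), with $b$ in place of $\beta$. By Lemma 3, the last term is at most $CN^{-1/2}(\|G\|_\infty+\|\nabla G\|_2)$.

Taking $G=1$ shows that the mean of $N^{-1/2}\sum_if_N(x_i)$ tends to zero. Also $f_N\to\ell^2f$ in $C^1$. By Eqs. (A1) and (A8),

$$|\mathcal D(G,LS_v)-\langle GS_{Kv}\rangle|\le o(1)\,\big(\|G\|_\infty+\|\nabla G\|_2\big).$$

Now let $G$ be a unit vector in the range of $\Pi_\Lambda$, and let $G_R$ be its truncation at $\pm R$. Hypercontractivity gives $\|G-G_R\|_2\le C_\Lambda/R$. Furthermore,

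$$\mathcal D(G-G_R)=\langle LG\,(G-G_R)\rangle\le C_\Lambda/R.$$

By Eq. (C2), both terms on the left of the previous estimate are uniformly continuous in the form norm of $G$. Apply that estimate to $G_R$, and let $N\to\infty$ and then $R\to\infty$. This proves Eq. (C4).

On functions of mean zero we have $L+\omega\ge1$. Therefore

$$\|\Pi_\Lambda(L-\omega)S_v\|_2\le\|\Pi_\Lambda(L^2-\omega^2)S_v\|_2\le\|S_{(K-\omega^2)v}\|_2+o(1).$$

The part of $(L-\omega)S_v$ above $\Lambda$ is $O(\Lambda^{-1/2})$ by Eq. (C2). Letting $\Lambda\to\infty$ proves Eq. (C3). ∎

**Lemma 5.** *The operator $K$ is essentially self-adjoint. Its closure has an orthonormal basis of eigenfunctions $g_k$, with simple eigenvalues $\omega_k^2$.*

*Proof.* We solve $K^*g=\kappa^2g$ for complex $\kappa\ne0$.

*Solutions on one side.* Testing against compactly supported functions gives $\tilde\ell^{\,2}g=\kappa^2g$ on each side. Write $g=g_++g_-$, where $\tilde\ell g_\pm=\pm\kappa g_\pm$. The functions $f_\pm=\mp\kappa^{-1}(\tfrac12g_\pm'+\beta g_\pm)$ satisfy $f_\pm'=g_\pm$ and $\ell f_\pm=\pm\kappa f_\pm$. Thus

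$$g=\left(\frac{U_+-U_-}{\varphi}\right)',\qquad hU_\pm=(e\pm\kappa)U_\pm.$$

A growing solution of $hu=\eta u$ behaves as $|x|^{-1/2-\eta}e^{x^2/2}$. Growing parts of $U_+$ and $U_-$ carry different powers of $|x|$ and cannot cancel. So $g\in L^2(\rho)$ requires both $U_\pm$ to decay.

Square integrability at the wall requires $U_+(a)=U_-(a)=:U$. The function $g$ is then smooth up to the wall, and Taylor expansion gives

$$g(a)=-\frac{2\kappa U}{\varphi'(a)},\qquad g'(a)=-\frac{2\kappa}{3}\,\frac{U_+'(a)+U_-'(a)}{\varphi'(a)}.\tag{C5}$$

*Matching conditions.* It remains to test against $v=1$ and $v=x$. On the left side, Green's formula for $\tilde\ell^{\,2}$ has the boundary term

$$-\tfrac12\alpha_A\varphi^2\big[v(\tilde\ell g)'-v'\tilde\ell g+(\tilde\ell v)g'-(\tilde\ell v)'g\big].$$

With $t=x-a$ we have $\beta=1/t+O(t)$. For smooth $g$ it follows that $\tilde\ell g=g(a)/t^2$ plus a smooth function. The bracket is therefore $3(vg'-v'g)(a)/t^2+O(1/t)$.

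Adding the two sides and using Eq. (2), we obtain

$$\int\big(v\,\tilde\ell^{\,2}g-g\,Kv\big)\rho=\tfrac32p\,\big(v(a)[g']-v'(a)[g]\big),$$

where brackets on the right denote jumps across $a$. Hence $K^*g=\kappa^2g$ holds exactly when $g$ and $g'$ are continuous at $a$.

*The eigenvalues.* Suppose first that $g(a)\ne0$. Then $g(a)$ determines all four functions $U_\pm$. By Eq. (C5), continuity of $g'/g$ is precisely the condition $M(\kappa)=0$. The solution $g=1$ shows that $M(1)=0$.

Suppose next that $g(a)=0$. On a side where $g\not\equiv0$, exactly one of $U_\pm$ is nonzero, and it is a hard-wall eigenfunction. Then $g'(a)\neq0$, so the same must occur on the other side. Thus $\pm\kappa$ is a common excitation energy of the two sides.

The two cases exclude each other, and each gives a single eigenfunction. By Eq. (7) and $M(1)=0$, there are no solutions with $\kappa^2$ non-real or negative. In particular, $K$ is essentially self-adjoint.

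Equation (C3) with $\omega=0$, together with $\mathcal D(S_v)\le\|LS_v\|_2^2$, gives $\|v\|_\rho\le\|Kv\|_\rho$. This excludes the eigenvalue zero.

*Discreteness.* The Friedrichs extension of $\tilde\ell$ is unitarily equivalent, on each side, to $h-e-\beta'\ge h-e$. It therefore has compact resolvent. Its square and the closure of $K$ extend the same minimal ordinary differential operator, whose deficiency indices are finite. Their resolvents differ by an operator of finite rank, so the spectrum of $K$ is discrete. ∎

## Appendix D: The many-body levels

**Construction.** Choose $v_{k,N}\in\mathcal V$ converging to $g_k$ in the graph norm of $K$, and put $S_k=S_{v_{k,N}}$. By Lemma 4 and Eq. (A6), a sufficiently slow diagonal choice ensures, for all fixed $k,l$ and $p<\infty$, that

$$\begin{gathered}\|(L-\omega_k)S_k\|_2\to0,\qquad \|\nabla S_k\cdot\nabla S_l-\delta_{kl}\|_p\to0,\\ \sup_z\|\nabla^2S_k\|_{\rm op}=N^{-1/2}\|v_{k,N}'\|_\infty\to0.\end{gathered}\tag{D1}$$

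We also arrange that

$$N^{-1/2}\sum_i1_I(z_i)\,\partial_iS_k\to\int_Ig_k\rho$$

in probability, for every interval $I$ with rational endpoints. By Eq. (A1), all moments of $S_k$ are bounded.

Let $f$ be a polynomial in finitely many variables $s_k$, and let

$$L_\infty=\sum_k\big(\omega_ks_k\partial_{s_k}-\tfrac12\partial_{s_k}^2\big).$$

The chain rule, Eq. (D1) and hypercontractivity give, uniformly over unit vectors $G$ in the range of $\Pi_\Lambda$,

$$\mathcal D(G,f(S))=\langle G\,(L_\infty f)(S)\rangle+o(1).\tag{D2}$$

Every polynomial equals its Gaussian mean plus $L_\infty$ of another polynomial. Taking $G=1$ thus shows that the joint moments of the $S_k$ converge to those of independent Gaussians with variances $1/(2\omega_k)$.

The normalized Hermite products $\mathcal H_{\mathbf n}(S)$ are consequently asymptotically orthonormal, and they have bounded energy. By Eq. (D2), the spectral measure of $\mathcal H_{\mathbf n}(S)$ concentrates at $\sum_kn_k\omega_k$. A related use of Hermite polynomials of approximate eigenfunctions appears in Ref. [22].

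It remains to show that there are no other levels. Fix $r$ and $0<\epsilon<1/2$. Let $\tau(z)$ be the operator norm of the matrix with columns $\nabla S_1,\ldots,\nabla S_r$. Let $\vartheta$ be a Lipschitz function of $\tau$, with values in $[0,1]$, that equals one for $\tau\le1+\epsilon$ and zero for $\tau\ge1+2\epsilon$. By Eq. (D1), $\vartheta\to1$ in probability and $\|\nabla\vartheta\|_\infty\to0$.

**Lemma 6.** *Let $F=F_N$ be symmetric within each species, with $\|\nabla F\|_2+\|\nabla^2F\|_2\le C$. For every $\epsilon$ there is an $r$ such that the functions $F_k=\vartheta\,\nabla S_k\cdot\nabla F$ satisfy, for large $N$,*

$$\sum_{k\le r}\|F_k\|_2^2\ge\|\nabla F\|_2^2-\epsilon.$$

*Proof.* By symmetry, each $\sqrt N\,\partial_iF$ is bounded in $H^1(\Psi^2dz)$. By Eq. (A2), the functions $N(\partial_iF)^2$ are uniformly integrable, and so is their average $|\nabla F|^2$.

We may therefore discard events of vanishing probability. With an arbitrarily small error we may also discard the components $\partial_iF$ for which $z_i$ lies outside a suitable compact set $J\subset\mathbb R\setminus\{a\}$. Take $J$ to be a finite union of intervals $I$ with rational endpoints and lengths at most $\delta$. By Eq. (A8), we may assume that each interval contains only one species.

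Consider two particles $i,j$ of the same species in $I$. Vary $t=(z_i-z_j)/2$ with their sum and all other coordinates fixed. The allowed values of $t$ form a symmetric interval of length at most $\delta$.

On this interval $\Psi^2$ is even and log-concave, hence decreasing in $|t|$. The function $u=\partial_iF-\partial_jF$ is odd, so $u(t)^2\le t\int_0^t(u')^2$ for $t>0$. It follows that

$$\int u^2\Psi^2\,dt\le\delta^2\int\big[(\partial_i-\partial_j)^2F\big]^2\Psi^2\,dt.$$

The number $n_I$ of particles of this species in $I$ is constant along the segment. Divide by $2n_I$, integrate over the other coordinates, and sum over pairs and intervals.

On the left we obtain the mean squared deviation of the components $\partial_iF$ from their averages within each interval. The right side is at most $C\delta^2\|\nabla^2F\|_2^2$. Thus $\nabla F$ is arbitrarily close in $L^2$ to a vector field $X$ that lies, at each point, in the span of the finitely many vectors $N^{-1/2}(1_I(z_i))_i$.

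The Gram matrix of these vectors and the $\nabla S_k$ converges in probability to that of the functions $1_I$ and $g_k$ in $L^2(\rho)$. The $g_k$ are complete. For any $\epsilon'>0$ we can therefore choose $r$ such that

$$\sum_{k\le r}(\nabla S_k\cdot X)^2\ge(1-\epsilon')|X|^2$$

with probability tending to one. Since $\tau\le2$ on the support of $\vartheta$, replacing $X$ by $\nabla F$ changes the result by an arbitrarily small amount. ∎

**Completeness.** Call a sequence of symmetric functions, bounded in $L^2$ and defined along any subsequence of $N$, *residual* if $\langle Ff(S)\rangle\to0$ for every polynomial $f$. Let $\lambda_*$ be the infimum of $\liminf\mathcal D(F)$ over normalized residual sequences. We claim that $\lambda_*=\infty$.

Suppose not. Choose $\Lambda\in(\lambda_*,\lambda_*+\frac12)$ different from every $\lambda_j$. The projection $\Pi_\Lambda$ preserves residual sequences, because it asymptotically either fixes or annihilates each Hermite product. Projecting a sequence with limiting energy below $\Lambda$ gives a normalized residual sequence $F$ in the range of $\Pi_\Lambda$.

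Since $\langle F\rangle\to0$, Eq. (A1) gives $\|\nabla F\|_2^2\ge2-o(1)$. Since $\|LF\|_2^2\le\Lambda\mathcal D(F)$, Eq. (A3) gives

$$\|\nabla^2F\|_2^2\le2(\Lambda-1)\|\nabla F\|_2^2.$$

The functions $F_k$ of Lemma 6 are again residual. Indeed, integration by parts and Eq. (D1) give

$$\langle f(S)F_k\rangle=\big\langle F\,(2\omega_ks_kf-\partial_{s_k}f)(S)\big\rangle+o(1)\to0.$$

By the definition of $\lambda_*$, we conclude that $\mathcal D(F_k)\ge\lambda_*\|F_k\|_2^2-o(1)$.

On the other hand, Eq. (D1) gives $\nabla F_k=\vartheta\,(\nabla^2F)\nabla S_k+o(1)|\nabla F|$ pointwise. Hence

$$\sum_{k\le r}\mathcal D(F_k)\le\tfrac12(1+2\epsilon)^2\|\nabla^2F\|_2^2+o(1).$$

Combining these inequalities with Lemma 6 yields

$$\lambda_*\big(\|\nabla F\|_2^2-\epsilon\big)\le(1+2\epsilon)^2(\Lambda-1)\|\nabla F\|_2^2+o(1).$$

This is impossible for small $\epsilon$, because $\Lambda-1<\lambda_*-\frac12$. Thus $\lambda_*=\infty$.

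Now take any $\Lambda$ different from all $\lambda_j$. For large $N$, the Hermite products show that the rank of $\Pi_\Lambda$ is at least the number of $\lambda_j$ below $\Lambda$.

If the rank were larger along a subsequence, its range would contain unit vectors orthogonal to all Hermite products of energy below $\Lambda$. These vectors would form a residual sequence of bounded energy, which we have excluded. The excitation energies on $\mathcal C$ therefore converge to the $\lambda_j$, with multiplicity.

## Appendix E: The other orderings

We show that the lowest energy among all non-ferromagnetic orderings exceeds $E$ by an amount that tends to infinity.

**Reduction to three orderings.** After exchanging the names of the species if necessary, such an ordering has $A$ particles in at least two gaps. For each occupied gap $\gamma$, choose another occupied gap $\gamma'$. Considering the gap with the largest $\pi_\gamma$ shows that

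$$\prod_\gamma\pi_\gamma^{n_\gamma}\le\sum_{\gamma\ \rm occupied}\pi_\gamma^{N_A-1}\pi_{\gamma'}.$$

Insert this in Eq. (A4) and let $t\to\infty$. The energy is at least that of some ordering with exactly two $A$ blocks, of sizes $N_A-1$ and $1$.

Repeat the argument for the $B$ particles, keeping one of them between the two $A$ blocks. Up to reflection, only three orderings remain:

$$A^{N_A-1}B^{N_B}A,\qquad B^{N_B-1}A^{N_A-1}BA,\qquad A^{N_A-1}BAB^{N_B-1}.$$

Each consists of a ferromagnetic system and at most two extra particles.

**Divergence of their energies.** Suppose that one of these orderings has ground-state energy at most $E+C$ along a subsequence. The chemical potentials are bounded by Lemma 1, so the ferromagnetic part has energy at least $E-C'$. The extra particles must then have bounded kinetic and potential energies.

The ferromagnetic part has bounded excitation energy. By Lemma 1, its empirical distributions converge in probability to $\varphi_A^2$ and $\varphi_B^2$, or to their mirror images. These densities are positive throughout their half-lines. Hence its rightmost particle tends to $+\infty$ in probability, and the distance between its two blocks tends to zero in probability.

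In the first two orderings, an extra particle lies to the right of the whole ferromagnetic part. Its potential energy therefore diverges.

In the third ordering, an extra particle lies between the two blocks. An interval of length at most $\epsilon$ costs kinetic energy at least $\pi^2/(2\epsilon^2)$, so its kinetic energy diverges. Both cases contradict the bound on the extra particles.

The two ferromagnetic orderings are mirror images and have identical spectra. Together with Appendix D, this completes the proof of the theorem. ∎
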